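\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The minimal number of Wiener processes for simulating stochastic delayed systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consuming delayed reaction changes the state of a system twice. The noise in its chemical Langevin equation is therefore correlated in time, and for a distributed delay it is generated by a two-parameter white noise. Existing methods for reducing the number of noise variables do not account for this correlation. We prove that the full nonlinear equation is equivalent, in law on path space and in sample paths, to an equation driven by $r$ Wiener processes. Here $r$ is the rank of a delayed stoichiometric matrix, and it never exceeds the number of species. We also prove that $r$ is minimal on long time intervals, even if arbitrary delayed copies of the Wiener processes are allowed. The results hold for Lipschitz propensities with positive upper and lower bounds, and for any combination of fixed delays, commensurate or not, and distributed delays with square-integrable densities. The construction is explicit and is illustrated on several reaction schemes.
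\end{abstract}

\section{Introduction}

Random fluctuations in molecule numbers affect gene expression, epidemics and many other biological processes. When the populations are large, the underlying jump process is often replaced by the chemical Langevin equation (CLE), which has one Wiener process for each reaction \cite{gillespie}. This representation is not unique. Allen et al.\ \cite{allen} showed that It\^o equations with the same drift and diffusion matrix have the same distribution and the same sample paths. M\'elyk\'uti et al.\ \cite{mely} found that the least number of Wiener processes needed for the CLE is the rank of the stoichiometric matrix.

Many reactions also take a significant time to complete. Such a reaction is called {\it consuming} if its reactants are removed when it starts, and {\it non-consuming} if the state changes only when it ends \cite{barrio}. For non-consuming reactions, Tian et al.\ \cite{tian} derived stochastic delay differential equations (SDDEs), and Gupta et al.\ \cite{gupta} estimated their distance from the jump process. Fatehi, Kyrychko and Blyuss \cite{fkb} extended the equivalence results of \cite{allen} to SDDEs with fixed delays and used them to reduce the number of noise variables. They included consuming reactions by assigning independent Wiener processes to initiation and completion, and they left distributed delays as an open problem.

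Initiation and completion, however, count the same events. The CLE that accounts for this was derived by Brett and Galla \cite{bg1,bg2}, and noise of the same kind appears in the central limit theorems of Pang and Pardoux for epidemic models \cite{pp}. In this equation each fixed delay contributes a delayed copy of a Wiener process, and each distributed delay contributes a white noise in two variables. The reductions of \cite{allen,mely,fkb} rotate the noise at a single instant. They cannot merge terms that carry different delays, so the number of Wiener processes they leave can grow without bound even for one species.

In this paper we determine the minimal number of Wiener processes for the equation of Brett and Galla. Theorem~\ref{equiv} extends the equivalence results of \cite{fkb} to noise that is correlated in time. Theorem~\ref{main} constructs an equivalent equation with $r$ Wiener processes, where $r$ is the rank of a delayed stoichiometric matrix, and Theorem~\ref{lower} shows that fewer do not suffice. For stationary Gaussian noise, the corresponding fact is classical spectral factorisation \cite{rozanov}. Here the noise depends on the solution, so the factor has to be built without looking into the future, and incommensurate delays couple each instant to a dense set of others. The proofs draw on the idea of conditionally Gaussian processes \cite{ls}, on triangular factorisation of operators \cite{arveson,gk}, and on off-diagonal decay of inverses and Cholesky factors \cite{dms,ksw}. The versions needed here are proved in full.

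\section{Langevin models with delayed noise and their equivalence}

Consider $N$ species with state $Y\in\R^N$, and $m$ reactions. Reaction $j$ starts at rate $a_j(Y)$, changes the state by $u_j$ at once, and changes it by $w_j$ after a delay with law $\mu_j$. Thus $w_j=0$ for a non-delayed reaction and $u_j=0$ for a non-consuming one. We make two assumptions.
\begin{itemize}
\item[(A1)] Each $a_j$ is Lipschitz, and $0<a_-\le a_j\le a_+$.
\item[(A2)] Each $\mu_j$ is either a point mass at $\tau_j\ge0$ (a {\it fixed} delay) or has a density $g_j\in L^2(0,\infty)$ (a {\it distributed} delay).
\end{itemize}
Finite mixtures of such laws are covered by splitting a reaction into several. Let $\tau_*$ be the largest fixed delay, or $0$ if there is none. We choose the time origin so that a continuous history $Y=\varphi$ is prescribed on $(-\infty,\tau_*]$, and we fix a horizon $T>\tau_*$. Constants $c$ may depend on $T$ and on the model. We write $\|x\|_t=\sup_{0\le s\le t}|x(s)|$, with $\|x\|_t=0$ for $t<0$.

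Let $W_j$ be independent Gaussian white noises with intensities $ds\,\mu_j(d\tau)$, and put $\alpha_j(s)=a_j(Y(s))$. The initiation noise of reaction $j$, and its completion noise if the delay is distributed, are
\[
M_j(t)=\int_0^t\!\!\int\sqrt{\alpha_j(s)}\,W_j(ds,d\tau),\qquad
M_j'(t)=\int_{-\infty}^t\!\int\one_{\{0<s+\tau\le t\}}\sqrt{\alpha_j(s)}\,W_j(ds,d\tau).
\]
Both are set to zero for $t<0$. In integrated form, the CLE of \cite[Eqs.~(16)--(18)]{bg2} reads
\begin{align}
Y(t)&=\varphi(\tau_*)+\int_{\tau_*}^t f(s)\,ds+Z(t)-Z(\tau_*),\label{Y}\\
Z(t)&=\sum_{j\ \rm fixed}\big[u_jM_j(t)+w_jM_j(t-\tau_j)\big]+\sum_{j\ \rm distributed}\big[u_jM_j(t)+w_jM_j'(t)\big],\label{Z}
\end{align}
where
\[
f(s)=\sum_j\Big[u_j\alpha_j(s)+w_j\int\alpha_j(s-\tau)\,\mu_j(d\tau)\Big].
\]
The SDDE of \cite{fkb} is the special case in which all delays are fixed and each consuming reaction has been replaced by two separate reactions, $(u_j,0)$ and $(0,w_j)$.

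Let $z^\gamma$ denote the shift $(z^\gamma x)(t)=x(t-\gamma)$. We define the {\it delayed stoichiometric matrix} $S$ to have
\begin{itemize}
\item one column $u_j+z^{\tau_j}w_j$ for each reaction with a fixed delay;
\item two columns, $u_j$ and $w_j$, for each reaction with a distributed delay.
\end{itemize}
Then $Z=SM$, where the vector $M$ collects the $M_j$ and $M_j'$. Let $r$ be the largest order of a minor of $S$ that does not vanish identically in $z$. Clearly $r\le N$, and we assume $r\ge1$.

For a given continuous path $Z$, equation (\ref{Y}) has a unique solution. By Gronwall's inequality, the map $A:Z\mapsto\alpha=a(Y)$ satisfies
\begin{equation}\label{A}
\|A(x)-A(x')\|_t\le c\,\|x-x'\|_t,\qquad 0\le t\le T.
\end{equation}
The system is thus a noise with parameter path $\alpha$, closed by the feedback $\alpha=A(Z)$. We first treat such systems in general.

Let $\alpha,\beta$ range over continuous paths on $[0,T]$ with values in a closed subset of a Euclidean space. A {\it noise model} is a family of processes
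\[
Z^\alpha(t)=\int_{-\infty}^tK^\alpha(t,s)\,dW(s),\qquad 0\le t\le T,
\]
where $W$ is a cylindrical Wiener process on a separable Hilbert space $\mathcal H$. The kernel $K^\alpha(t,s):\mathcal H\to\R^N$ is measurable in $s$ and vanishes if $s>t$ or $t=0$. Its increments $\delta K^\alpha=K^\alpha(t,s)-K^\alpha(t',s)$ must satisfy
\begin{equation}\label{K}
|\delta K^\alpha|\le\kappa,\qquad |\delta K^\alpha-\delta K^\beta|\le\kappa\,\|\alpha-\beta\|_s,
\end{equation}
for a function $\kappa=\kappa(t,t',s)$ with $\kappa\le c$ and $\int\kappa^2ds\le c|t-t'|$. In particular, $K^\alpha(t,s)$ depends only on $\alpha|_{[0,s]}$, so $Z^\alpha(t)$ is an It\^o integral for every continuous adapted $\alpha$.

The noise (\ref{Z}) is a noise model with $\alpha$ taking values in $[a_-,a_+]^m$ and with $\alpha(s)=a(\varphi(s))$ held fixed for $s<0$. Indeed, one can take $\mathcal H=\bigoplus_jL^2(\mu_j)$ and, for $t'<t$,
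\[
\kappa^2=c\sum_j\Big[\one_{\{t'<s\le t\}}+\mu_j\big((t'-s,t-s]\big)\Big].
\]

\begin{theorem}\label{equiv}
Let $A$ satisfy (\ref{A}). For every noise model, the equation $Z=Z^{A(Z)}$ has a unique continuous adapted solution, and this solution is a measurable function of $W$. If two noise models have the same covariance $\E[Z^\alpha(t)Z^\alpha(t')^T]$ for every deterministic $\alpha$, then their solutions have the same law on $C([0,T];\R^N)$.
\end{theorem}

\begin{proof}
Let $\alpha,\beta$ be adapted, let $X=Z^\alpha-Z^\beta$, and let $t_1,t_2\le t$. The Burkholder--Davis--Gundy and H\"older inequalities give
\[
\E|X(t_1)-X(t_2)|^6\le c\,\E\Big(\int_0^t\kappa^2\|\alpha-\beta\|_s^2\,ds\Big)^3\le c\,|t_1-t_2|^2\int_0^t\E\|\alpha-\beta\|_s^6\,ds.
\]
Similarly, $\E|Z^\alpha(t_1)-Z^\alpha(t_2)|^6\le c|t_1-t_2|^3$. By Kolmogorov's criterion \cite[Theorem I.2.1]{ry}, the $\frac14$-H\"older norm of $Z^\alpha$ has a sixth moment bounded independently of $\alpha$, and
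\begin{equation}\label{lip}
\E\|Z^\alpha-Z^\beta\|_t^6\le c\int_0^t\E\|\alpha-\beta\|_s^6\,ds.
\end{equation}
Picard iteration and Gronwall's inequality now give the first assertion.

For the second, let $h=T/n$. For a path $x$ starting at $0$, let $\pi_nx$ be the polygonal path that equals $0$ at time $0$ and, at time $kh$, equals $x((k-1)h)$ rounded to the lattice $h\mathbb Z^N$. The map $\pi_n$ has countable range, and $\pi_nx$ on $[0,(k+1)h]$ is determined by $x$ on $[0,kh]$. Hence the equation $Z_n=Z^{A(\pi_nZ_n)}$ can be solved one interval at a time. The H\"older bound gives $\E\|\pi_nZ_n-Z_n\|_T^6\to0$. By (\ref{A}), (\ref{lip}) and Gronwall's inequality, $\E\|Z_n-Z\|_T^6\to0$. It therefore suffices to show that the law of $Z_n$ is determined by the covariances.

Fix $\zeta$ in the range of $\pi_n$, and let $G_\zeta=Z^{A(\zeta)}$. This is a centred Gaussian process. Consider the events
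\[
E_k=\{\pi_nZ_n=\zeta\text{ on }[0,kh]\},\qquad E_k'=\{\pi_nG_\zeta=\zeta\text{ on }[0,kh]\}.
\]
We have $E_0=E_0'$. On $E_k$, the integrands defining $Z_n(t)$ and $G_\zeta(t)$ agree for $t\le kh$. By the local property of It\^o integrals, $Z_n=G_\zeta$ on $[0,kh]$ almost surely on $E_k$. Thus $E_k=E_k'$ a.s.\ implies $E_{k+1}=E'_{k+1}$ a.s. By induction, $E_n=E_n'$ a.s., and $Z_n=G_\zeta$ on this event. For every Borel set $\mathcal B$ of paths we obtain
\[
\mathbb P(Z_n\in\mathcal B)=\sum_\zeta\mathbb P\big(G_\zeta\in\mathcal B,\ \pi_nG_\zeta=\zeta\big).
\]
Each term depends only on the covariance of $G_\zeta$.
\end{proof}

The choice $\alpha=Y$, with a kernel that does not depend on $t$ for $t\ge s$, gives the equivalence in distribution of \cite{fkb} for bounded Lipschitz coefficients. To obtain more, we need a factor of the covariance of (\ref{Z}) that has only $r$ columns and satisfies (\ref{K}).

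Let $\Gamma$ be the additive group generated by the fixed delays. We call $(t+\Gamma)\cap[0,T]$ the {\it orbit} of $t$. A {\it lag operator} is a measurable matrix-valued function $X(t,s)$, defined for $t,s\in[0,T]$ with $t-s\in\Gamma$, such that
\[
\tn X=\sum_{\gamma\in\Gamma}\sup_s|X(s+\gamma,s)|<\infty .
\]
It acts by $(Xx)(t)=\sum_sX(t,s)x(s)$, both on $L^2=L^2[0,T]$ and on $\ell^2$ of each orbit, with norm at most $\tn X$. Products and adjoints follow the usual matrix rules, and $\tn\cdot$ is submultiplicative.

We consider operators $X=X_0+X_1$, where $X_0$ is a lag operator and $X_1$ is an integral operator with kernel $X_1(t,s)$. Such an operator is {\it causal} if its entries vanish for $t<s$, and {\it anticausal} if they vanish for $t>s$. A family $X^\alpha$ is {\it admissible} if, for some constants with $\sum_\gamma c_\gamma<\infty$,
\begin{align*}
|X_0^\alpha(s+\gamma,s)|&\le c_\gamma,&|X_0^\alpha(s+\gamma,s)-X_0^\beta(s+\gamma,s)|&\le c_\gamma\|\alpha-\beta\|_s,\\
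\|X_1^\alpha(\cdot,s)\|_{L^2}&\le c,&\|X_1^\alpha(\cdot,s)-X_1^\beta(\cdot,s)\|_{L^2}&\le c\,\|\alpha-\beta\|_s .
\end{align*}
In particular, column $s$ depends only on $\alpha|_{[0,s]}$, and $X_1$ is Hilbert--Schmidt. Admissibility is preserved under left multiplication by a lag operator that does not depend on $\alpha$. It is also preserved under right multiplication by an anticausal admissible lag family, since this combines columns with indices at most $s$. If $\Pi_s$ denotes multiplication by $\one_{[0,s]}$, an admissible family satisfies
\begin{equation}\label{op}
\|X^\alpha\|\le c,\qquad\|(X^\alpha-X^\beta)\Pi_s\|\le c\,\|\alpha-\beta\|_s
\end{equation}
on $L^2$, and its lag part satisfies the same bounds on every orbit. We usually omit the superscript $\alpha$.

\begin{lemma}\label{chol}
Let $C=C_0+C_1$ be an admissible self-adjoint family of size $r\times r$, and suppose that the lags of $C_0$ lie in a fixed finite set. Assume that $c_1I\le C\le c_2I$ on $L^2$ and $c_1I\le C_0\le c_2I$ on every orbit, where $0<c_1<c_2$ do not depend on $\alpha$. Then there is a causal admissible family $L=L_0+L_1$ of size $r\times r$ with $LL^*=C$ and $L_0L_0^*=C_0$.
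\end{lemma}

\begin{proof}
{\it The lag part.} Let $C_{0,s}$ be the compression of $C_0$ to $\ell^2((s+\Gamma)\cap[0,s])$, and put $\rho=1-c_1/c_2$. Then
\[
C_{0,s}^{-1}=c_2^{-1}\sum_{k\ge0}(I-C_{0,s}/c_2)^k .
\]
The $k$th power has norm at most $\rho^k$. By (\ref{op}), it changes by at most $ck\rho^{k-1}\|\alpha-\beta\|_s$ when $\alpha$ is replaced by $\beta$. Let $\Gamma_0$ be a finite set containing $0$ and the lags of $C_0$. The lags of the $k$th power are sums of $k$ elements of $\Gamma_0$, and there are at most $(k+1)^{|\Gamma_0|}$ such sums. Since $\sum_k(k+1)^{|\Gamma_0|+1}\rho^k<\infty$, the entries
\[
x(t,s)=C_{0,s}^{-1}(t,s)\quad(t\le s),\qquad x(t,s)=0\quad(t>s)
\]
form an anticausal admissible lag family. The symmetric matrix $R(s)=x(s,s)$ lies between $c_2^{-1}I$ and $c_1^{-1}I$, and the map $R\mapsto R^{-1/2}$ is Lipschitz on this set. Hence
\begin{equation}\label{L0}
H_0(t,s)=x(t,s)R(s)^{-1/2},\qquad L_0=C_0H_0
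\end{equation}
are admissible. By the definition of $x$, the operator $L_0$ is causal and $L_0(s,s)=R(s)^{-1/2}$. Also $H_0(s,s)=R(s)^{1/2}$.

The operator $H_0^*L_0=H_0^*C_0H_0$ is causal and self-adjoint, with diagonal entries $I$. Hence $H_0^*L_0=I$. It follows that $X=I-L_0H_0^*$ is idempotent, and it has only strictly positive lags. The weighted operator $X_\lambda(t,s)=e^{-\lambda(t-s)}X(t,s)$ is also idempotent, and $\tn{X_\lambda}\to0$ as $\lambda\to\infty$ by dominated convergence. An idempotent of norm less than one is zero, so $X=0$. Thus $H_0^*=L_0^{-1}$ and $L_0L_0^*=C_0H_0L_0^*=C_0$.

{\it The integral part.} The integral operator $F=C_1H_0$ is admissible. Let $C_s$ be the compression of $C$ to $L^2[0,s]$, and define
\begin{equation}\label{L1}
H_1(\cdot,s)=-C_s^{-1}\Pi_sF(\cdot,s),\qquad L_1(\cdot,s)=F(\cdot,s)+CH_1(\cdot,s),
\end{equation}
where $H_1(\cdot,s)$ is extended by zero to $(s,T]$. These columns are measurable in $s$, as the Neumann series for $C_s^{-1}$ shows. They are admissible by (\ref{op}), the bound $\|C_s^{-1}\|\le c_1^{-1}$ and the resolvent identity. By construction, $\Pi_sL_1(\cdot,s)=0$. Therefore $H=H_0+H_1$ is anticausal, $L=L_0+L_1$ is causal, and $L=CH$.

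The operator $H^*L-I=H^*CH-I$ is Hilbert--Schmidt, because $H_0^*L_0=I$. It is causal and self-adjoint, so its kernel vanishes almost everywhere on both sides of the diagonal. Hence $H^*L=I$, and $L$ is injective. Since $L$ is a compact perturbation of the invertible operator $L_0$, it is invertible by the Fredholm alternative. Thus $H^*=L^{-1}$ and $LL^*=CHL^*=C$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $B$ be an $r$-dimensional Wiener process. There is a causal admissible family $Q=Q_0+Q_1$ of size $N\times r$ such that equation (\ref{Y}) with the noise
\begin{equation}\label{red}
Z(t)=\sum_{\gamma\in\Gamma,\ 0\le\gamma\le t}\int_0^{t-\gamma}Q_0^\alpha(s+\gamma,s)\,dB(s)+\int_0^t\!\!\int_0^\sigma Q_1^\alpha(\sigma,s)\,dB(s)\,d\sigma,\qquad\alpha=a(Y),
\end{equation}
has a unique strong solution. This solution has the same law on $C([\tau_*,T];\R^N)$ as the solution of (\ref{Y})--(\ref{Z}). Moreover, given the $W_j$, one can construct $B$ on an extension of the probability space so that the two solutions coincide almost surely, and conversely.
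\end{theorem}

\begin{proof}
{\it Reduction of $S$.} Let $\mathcal R$ be the commutative ring of formal series $\sum p_\gamma z^\gamma$ with real coefficients and exponents in $\Gamma\cap[0,\infty)$, such that only finitely many nonzero terms have exponents in any bounded interval. A series with nonzero constant term is invertible in $\mathcal R$, by the geometric series. Every nonzero element is therefore $z^\theta$ times a unit. Among finitely many nonzero elements, one with the least $\theta$ divides all the others.

Gaussian elimination with such pivots writes $S=U_1\Delta U_2$, where $U_1,U_2$ are invertible over $\mathcal R$ and $\Delta$ is rectangular and diagonal. These operations preserve the rank, so exactly $r$ entries of $\Delta$ are nonzero, and we place them first. Let $P$ be the first $r$ columns of $U_1\Delta$, let $V$ be the first $r$ rows of $U_2$, and let $V^\sharp$ be the first $r$ columns of $U_2^{-1}$. Then
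\begin{equation}\label{PV}
S=PV,\qquad VV^\sharp=I_r .
\end{equation}
Matrices over $\mathcal R$ act on functions on $[0,T]$, extended by zero to negative times, as causal lag operators with finitely many lags. This action respects products. In particular, $\|V^*x\|\ge\|x\|/\tn{V^\sharp}$ on $L^2$ and on every orbit.

{\it The covariance.} For deterministic $\alpha$, let $\Lambda$ be the covariance operator of $dM$ on $L^2$. Different reactions are independent. A fixed delay contributes multiplication by $\alpha_j$. For a distributed delay and test functions $\psi,\chi$ vanishing outside $[0,T]$,
\begin{equation}\label{form}
\operatorname{Var}\Big(\int\psi\,dM_j+\int\chi\,dM_j'\Big)=\int_{-\infty}^T\!\int_0^\infty\alpha_j(s)\big(\psi(s)+\chi(s+\tau)\big)^2g_j(\tau)\,d\tau\,ds .
\end{equation}
Thus $\Lambda=D+\Lambda_1$. Here $D$ is multiplication by the diagonal matrix with entries $\alpha_j(t)$ for $M_j$ and
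\[
b_j(t)=\int_0^\infty\alpha_j(t-\tau)g_j(\tau)\,d\tau\in[a_-,a_+]
\]
for $M_j'$. The kernel $\Lambda_1(t,s)$ has entry $g_j(t-s)\alpha_j(s)$ in position $(M_j',M_j)$ and entry $\alpha_j(t)g_j(s-t)$ in position $(M_j,M_j')$, where $g_j=0$ on the negative half-line. The second entry vanishes for $t>s$. Since $g_j\in L^2$, the family $\Lambda$ is admissible.

Let $\nu_j$ be the norm of convolution by $g_j$ on $L^2[0,T]$. This operator is compact, so its norm is attained. Since $|\hat g_j(\omega)|<1$ for $\omega\ne0$, Plancherel's theorem gives $\nu_j<1$. The right side of (\ref{form}) is therefore at least
\[
a_-\big(\|\psi\|^2+\|\chi\|^2+2\langle\chi,g_j*\psi\rangle\big)\ge a_-(1-\nu_j)\big(\|\psi\|^2+\|\chi\|^2\big).
\]
So $\Lambda$ and $D$ are bounded below uniformly in $\alpha$. By the lower bound on $V^*$, the admissible family $C=V\Lambda V^*$, whose lag part is $C_0=VDV^*$, satisfies the hypotheses of Lemma~\ref{chol}. With $L$ from that lemma, put $Q=PL$. This family is causal and admissible, and
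\begin{equation}\label{QQ}
QQ^*=S\Lambda S^*,\qquad Q_0Q_0^*=SDS^*.
\end{equation}

{\it Equivalence.} By the stochastic Fubini theorem, (\ref{red}) has the kernel
\[
K^\alpha(t,s)=\sum_{0\le\gamma\le t-s}Q_0^\alpha(s+\gamma,s)+\int_s^tQ_1^\alpha(\sigma,s)\,d\sigma,\qquad0<s\le t.
\]
For $t'<t$, it satisfies (\ref{K}) with
\[
\kappa=\one_{\{0<s\le T\}}\Big(\sum_\gamma c_\gamma\one_{\{t'<s+\gamma\le t\}}+c\,|t-t'|^{1/2}\Big).
\]
This function is bounded, and $\int\kappa^2ds\le c|t-t'|$ by the Cauchy--Schwarz inequality. Hence (\ref{red}) is a noise model.

For $\xi\in\R^N$ we have $K^\alpha(t,\cdot)^T\xi=Q^*(\xi\one_{[0,t]})$. For deterministic $\alpha$, the covariance of $\xi\cdot Z(t)$ and $\xi'\cdot Z(t')$ under (\ref{red}) is thus $\langle\xi\one_{[0,t]},QQ^*\xi'\one_{[0,t']}\rangle$. Under (\ref{Z}) it is the same expression with $S\Lambda S^*$ in place of $QQ^*$. These agree by (\ref{QQ}), so Theorem~\ref{equiv} gives existence, uniqueness and equality of laws.

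Finally, write the two solutions as $Y=\Phi(W)$ and $\widetilde Y=\widetilde\Phi(B)$. The transfer theorem \cite[Theorem 6.10]{kall} states that, when $Y$ and $\widetilde Y$ have the same law, an extension of the space carrying $Y$ supports a variable $B'$ for which $(Y,B')$ has the law of $(\widetilde Y,B)$. Then $B'$ is a Wiener process and $Y=\widetilde\Phi(B')$ almost surely. The converse is symmetric.
\end{proof}

Since (\ref{red}) reuses its Wiener processes at later times, a lower bound must allow competing equations to do the same. The next theorem also allows them any drift, any filtration and any countable set of lags.

\begin{theorem}\label{lower}
Assume (A1) and (A2). Let $\widetilde B$ be a $d$-dimensional Wiener process for some filtration, and let
\begin{equation}\label{comp}
\widetilde Y(t)=F(t)+\sum_\gamma\int_0^{(t-\gamma)^+}q_\gamma(s)\,d\widetilde B(s),\qquad\tau_*\le t\le T.
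\end{equation}
Here $F$ is a continuous process of finite variation, $\gamma$ runs over a countable subset of $[0,\infty)$, and the $q_\gamma$ are progressively measurable, with $|q_\gamma|\le c_\gamma$ for constants satisfying $\sum c_\gamma<\infty$. If $\widetilde Y$ has the law of the solution of (\ref{Y})--(\ref{Z}), then
\[
d\ge r\Big(1-\frac{r\tau_*}{T}\Big).
\]
In particular, $d\ge r$ whenever $T>r^2\tau_*$.
\end{theorem}

\begin{proof}
Enlarge $\Gamma$ to a countable group that also contains the lags in (\ref{comp}). Let $q$ be the random lag operator with $q(s+\gamma,s)=q_\gamma(s)$, and write $\Delta_hx(t)=x(t+h)-x(t)$. We use covariation by regularisation, as in \cite{rv}. For $0\le\eta\in\Gamma$ and $\tau_*\le t_1<t_2<T-\eta$, we claim that
\begin{equation}\label{cov}
\frac1h\int_{t_1}^{t_2}\Delta_h\widetilde Y(t+\eta)\,\Delta_h\widetilde Y(t)^T\,dt\longrightarrow\int_{t_1}^{t_2}(qq^*)(t+\eta,t)\,dt
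\end{equation}
in probability as $h\to0$.

Put $I_\gamma(t)=\int_0^{t^+}q_\gamma\,d\widetilde B$, and consider the product $\Delta_hI_\gamma(t+\eta-\gamma)\,\Delta_hI_{\gamma'}(t-\gamma')^T$. Its root mean square is at most $cc_\gamma c_{\gamma'}h$. If $\gamma\ne\gamma'+\eta$, the two increments are over disjoint intervals for small $h$. The product then has conditional mean zero at the start of the later interval, so its values at times more than $h$ apart are uncorrelated. Its contribution to (\ref{cov}) has root mean square $O(h^{1/2})$. If $\gamma=\gamma'+\eta$, the same argument applies after subtracting the integral of $q_\gamma q_{\gamma'}^T$ over the common interval. The subtracted terms give the right side of (\ref{cov}), and dominated convergence justifies summing over $\gamma,\gamma'$. Terms containing $F$ vanish in the limit by the Cauchy--Schwarz inequality, because $h^{-1}\int|\Delta_hF|^2dt\to0$. This proves the claim.

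The solution in Theorem~\ref{main} is itself of the form (\ref{comp}). By (\ref{QQ}), the limit (\ref{cov}) for that solution is the integral of $SDS^*$, and $D$ is a function of its path. Equality of laws thus gives, almost surely,
\begin{equation}\label{id}
(qq^*)(t',t)=(SDS^*)(t',t)
\end{equation}
for all $t,t'\ge\tau_*$ on almost every orbit, with $D$ evaluated along $\widetilde Y$. Fix a realisation for which this holds. We may assume $T>r\tau_*$.

Choose an $r\times r$ submatrix $S'$ of $S$ with nonzero determinant $p$. Then $p=z^\theta p_1$, where $p_1$ is a unit of $\mathcal R$ and $\theta\le r\tau_*$. The adjugate $S''$ satisfies $S''S'=pI_r$, and its lags are at most $(r-1)\tau_*$. Let $q'$ consist of the rows of $q$ corresponding to the rows of $S'$. Let $X$ be the operator $S''q'$ with its output restricted to $J=[r\tau_*,T]$.

Work on an orbit where (\ref{id}) holds, and let $x$ be supported in $J$. Then $S''^*x$ is supported in $[\tau_*,T]$. By (\ref{id}) and $D\ge a_-I$,
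\[
\|X^*x\|^2\ge a_-\|S'^*S''^*x\|^2=a_-\|p^*x\|^2\ge a_-\tn{p_1^{-1}}^{-2}\|x\|^2 .
\]
The last step uses that shifting $x$ to the left by $\theta$ preserves its norm. Hence $U=(XX^*)^{-1/2}X$ is defined on almost every orbit and satisfies $UU^*=I$. Its entries are measurable, as a power series for the inverse square root shows. They are $r\times d$ matrices, and their Frobenius norms satisfy
\[
\sum_s|U(t,s)|_F^2=r\quad(\text{a.e. }t\in J),\qquad\sum_t|U(t,s)|_F^2\le d\quad(\text{a.e. }s\in[0,T]).
\]
By Tonelli's theorem and translation invariance of Lebesgue measure, the two sums have the same integral. This is the usual trace count for von Neumann dimension, and it gives $r(T-r\tau_*)\le dT$. If $T>r^2\tau_*$, then $d>r-1$.
\end{proof}

Together, Theorems~\ref{main} and~\ref{lower} identify $r$ as the minimal number of Wiener processes. Without delays, $S$ is the ordinary stoichiometric matrix and we recover the count of \cite{mely}. For the SDDE of \cite{fkb}, the minimum is the dimension $r_0$ of the span of all the $u_j$ and $w_j$. Since the columns of $S$ lie in that span, $r\le r_0$. Keeping the correlation between initiation and completion therefore never requires more Wiener processes than discarding it.

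The two equations are in general not equivalent. For $\eta>0$,
\[
(SDS^*)(t+\eta,t)=\sum_{j\ {\rm fixed},\ \tau_j=\eta}a_j(Y(t))\,w_ju_j^T .
\]
This matrix is nonzero if all reactions with delay $\eta$ have $u_j\le0\le w_j$ entrywise, and one of them has both vectors nonzero. For an It\^o equation without delayed noise, the limit (\ref{cov}) is zero. In this case the two laws are mutually singular for $T>\tau_*+\eta$.

\section{Algorithm for deriving a minimal SDDE}

The proof of Theorem~\ref{main} gives the following procedure.
\begin{enumerate}
\item List $u_j$, $w_j$ and the delay of each reaction, and form $S$.
\item Find a factorisation (\ref{PV}) by elimination. If the undelayed part of $S$ already has rank $N$, take $P=I$ and $V=S$.
\item Form $C=V\Lambda V^*$, and compute $L$ from (\ref{L0}) and (\ref{L1}).
\item Use $Q=PL$ in (\ref{red}).
\end{enumerate}
Only the third step involves the solution, and column $s$ of $L$ needs it only up to time $s$. The coefficients can therefore be computed as the path is generated. Their values do not depend on the horizon $T$. In two common cases the procedure simplifies.

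If all delays are fixed multiples of one number $\delta$, then $S$ is a polynomial matrix in $z^\delta$. Its Smith form provides polynomial matrices $P$, $V$ and $V^\sharp$. The orbits are finite, $L_1=0$, and $L$ is given by the block Cholesky recursion
\begin{equation}\label{rec}
L(t,s)L(s,s)^T=C(t,s)-\sum_{\sigma<s}L(t,\sigma)L(s,\sigma)^T,\qquad t\ge s.
\end{equation}
By (\ref{L0}), no lag of $L$ exceeds the largest lag of $C$. The number of terms in (\ref{red}) and (\ref{rec}) is thus bounded independently of $T$. One may take $L(s,s)$ to be triangular instead of symmetric. This multiplies $L$ on the right by an orthogonal matrix that is Lipschitz in $\alpha|_{[0,s]}$, so it preserves admissibility and (\ref{QQ}).

If all nonzero delays are distributed, then $\Gamma=\{0\}$, and the reduced model is an ordinary It\^o equation with a memory term in its drift:
\begin{equation}\label{ito}
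dY(t)=\Big[f(t)+\int_0^tQ_1(t,s)\,dB(s)\Big]dt+Q_0(t,t)\,dB(t).
\end{equation}
Its diffusion matrix is
\[
Q_0Q_0^T=\sum_j\alpha_ju_ju_j^T+\sum_{j\ \rm distributed}b_jw_jw_j^T .
\]
This is the matrix one would obtain by treating initiation and completion as independent. The correlation between them is carried by $Q_1$. If no reaction is consuming, then $C_1=0$ and $Q_1=0$, and (\ref{ito}) becomes the equation studied in \cite{gupta}.

\medskip
\noindent{\bf Remark 1.} {\it Mass-action propensities satisfy (A1) on every compact subset of the open positive orthant. If the history lies in such a set, they can be modified outside it so that (A1) holds everywhere. Theorem~\ref{main} then gives equivalence for the original propensities up to the time of leaving the set.}

\section{Examples}

\subsection{Example 1}

The first example of \cite{fkb} consists of the reactions
\[
\varnothing\to X_1,\qquad X_1\to\varnothing,\qquad X_2\to\varnothing,\qquad X_1+X_2\dashrightarrow2X_2,\qquad X_2\dashrightarrow X_1 .
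\]
The fourth is non-consuming with delay $\tau_4$, and the fifth is consuming with delay $\tau_5$. Hence
\[
S=\begin{pmatrix}1&-1&0&-z^{\tau_4}&z^{\tau_5}\\0&0&-1&z^{\tau_4}&-1\end{pmatrix},\qquad r=2,
\]
and we can take $V=S$. Put $p_j(t)=a_j(Y(t))$ for $j=1,2,3,5$, and put $p_4(t)=a_4(Y(t-\tau_4))$ and $p_6(t)=p_5(t-\tau_5)$. In the noise coefficients, a term is omitted when its time argument is negative. Up to transposition, the only nonzero entries of $C$ are
\[
C(t,t)=\begin{pmatrix}p_1+p_2+p_4+p_6&-p_4\\-p_4&p_3+p_4+p_5\end{pmatrix},\qquad
C(t+\tau_5,t)=\begin{pmatrix}0&-p_5(t)\\0&0\end{pmatrix}.
\]
The first is the diffusion matrix of \cite{fkb}, and the second is the correlation omitted there. Only the lag $\tau_5$ occurs, so (\ref{rec}) applies for any $\tau_4$. It reduces to
\[
\ell_1(t)^2=p_1+p_2+p_4+p_6-\frac{p_6^2}{\ell_2(t-\tau_5)^2},\qquad
\ell_2(t)^2=p_3+p_4+p_5-\frac{p_4^2}{\ell_1(t)^2}.
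\]
By induction, $\ell_1^2\ge p_1+p_2+p_4$ and $\ell_2^2\ge p_3+p_5$, so positive roots exist. The reduced equation is
\begin{align*}
dY_1&=(p_1-p_2-p_4+p_6)\,dt+\ell_1(t)\,dB_1(t)-\frac{p_6(t)}{\ell_2(t-\tau_5)}\,dB_2(t-\tau_5),\\
dY_2&=(p_4-p_3-p_5)\,dt-\frac{p_4(t)}{\ell_1(t)}\,dB_1(t)+\ell_2(t)\,dB_2(t).
\end{align*}
It reproduces the law of the full CLE with two Wiener processes instead of five. The only extra work is to store past values of $\ell_2$ and past increments of $B_2$.

\subsection{Example 2}

Three small schemes show how $r$ depends on the delays.

First, let a single species divide through $k$ consuming pathways $X\dashrightarrow2X$ with distinct positive fixed delays. The martingales entering (\ref{Z}) at the different lags are $-\sum_jM_j$ and $2M_1,\dots,2M_k$. Their joint covariance has rank $k$, so a reduction that preserves each of them needs $k$ Wiener processes. But $S=(2z^{\tau_1}-1,\dots,2z^{\tau_k}-1)$ has rank one. A single Wiener process suffices for every $k$.

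Second, consider two routes $X_1\dashrightarrow X_2\dashrightarrow X_4$ and $X_1\dashrightarrow X_3\dashrightarrow X_4$, with consuming delays $\tau_1,\tau_2$ and $\tau_3,\tau_4$ respectively. Then
\[
S=\begin{pmatrix}-1&0&-1&0\\z^{\tau_1}&-1&0&0\\0&0&z^{\tau_3}&-1\\0&z^{\tau_2}&0&z^{\tau_4}\end{pmatrix}.
\]
Here $r=3$ if $\tau_1+\tau_2=\tau_3+\tau_4$, and $r=4$ otherwise, whereas $r_0=4$ always. When the routes have equal duration, the left null vector of $S$ shows that
\[
Y_1(t-\tau_1-\tau_2)+Y_2(t-\tau_2)+Y_3(t-\tau_4)+Y_4(t)
\]
is constant for $t\ge\tau_*+\tau_1+\tau_2$. This conservation law holds for the jump process, for the CLE and for the reduced equation. It fails if initiation and completion are given independent noises.

Third, consider an SIR epidemic in which infection changes the state by $u=(-1,1,0)^T$, and recovery later changes it by $w=(0,-1,1)^T$. A fixed infectious period gives $r=1$. An infectious period with any square-integrable density gives $r=2$. In that case the two-parameter white noise is replaced by two Wiener processes in (\ref{ito}), and Theorem~\ref{lower} shows that one does not suffice on any time interval $[0,T]$.

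\section{Discussion}

We have shown that the CLE with consuming and distributed delays can be driven by $r\le N$ Wiener processes without changing its law, and that this number is minimal on long time intervals. The number $r$ is determined by the stoichiometry and the delays, and it does not depend on the propensities. The result extends the rank criterion of \cite{mely} and the equivalence theorems of \cite{fkb} to noise with memory, and it covers the distributed delays left open in \cite{fkb}.

These are exact statements about Langevin equations. They do not concern the error made in replacing the jump process by the CLE, and we have not measured running times. The number of noise variables is only one part of the cost of a simulation. For incommensurate or distributed delays, the factorisation involves infinitely many lags or an integral equation, and it has to be approximated in practice. The sample-path coupling in Theorem~\ref{main} is an existence statement, and we do not claim that it is non-anticipating. The lower bound concerns constant lags. Some restriction of this kind is necessary, because cutting and rescaling time turns one Wiener process into any number of independent ones.

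Two extensions remain open. One is to allow propensities that vanish, where the rank of the noise may change along a path. The other is to allow delay laws outside (A2), in particular singular continuous ones, whose covariance operators are not covered by Lemma~\ref{chol}.

\end{document}
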